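\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\widetilde K^*_\Gamma}
\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\title{A short proof of the spectral theorems for the Neumann--Poincar\'e operator on self-similar chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ruiz's three main results on the Neumann--Poincar\'e operator of an infinite chain of smooth domains shrinking geometrically to a point. These results describe the essential spectrum and Fredholm index in $W^{s,p}_0(\Gamma)$, the real spectrum and isolated eigenvalues in the energy space, and the eigenvalue distribution of long finite chains. We keep the original hypotheses and the reduction to a block-Toeplitz matrix, but quote no theorem about Toeplitz operators. The essential spectrum follows from two elementary properties of the shift. One inner product, the Dirichlet integral, symmetrises the infinite chain, its truncations and its symbol, so no analysis of the single- or double-layer operator on the infinite chain is needed. The eigenvalue distribution is obtained by counting closed walks, and the Wiener--Hopf factorisation by minimising an integer.
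\end{abstract}

\section{Introduction}

\subsection{Problem formulation}

\paragraph{Self-similar chains.}
Fix $d\in\{2,3\}$, $r\in(0,1)$ and a bounded connected open set $\Omega_0\subset\R^d$ with $C^\infty$ boundary $\Gamma_0$ and $0\notin\overline\Omega_0$. Suppose that the dilates $\Omega_j=r^j\Omega_0$, $j\ge0$, have pairwise disjoint closures, and put
\[
\Gamma_j=r^j\Gamma_0,\qquad \Gamma=\bigcup_{j\ge0}\Gamma_j,\qquad \Gamma^{(N)}=\bigcup_{0\le j<N}\Gamma_j .
\]
The compact sets $\overline\Omega_0$ and $\{0\}\cup\bigcup_{k\ge1}\overline\Omega_k$ are some distance $\delta>0$ apart, so
\begin{equation}\label{eq:sep}
\operatorname{dist}(\Omega_j,\Omega_k)\ge\delta r^j,\qquad j<k.
\end{equation}

\paragraph{The operator.}
Let $G(x)=(2\pi)^{-1}\log|x|$ for $d=2$ and $G(x)=-(4\pi|x|)^{-1}$ for $d=3$, and let $\mathbf n$ be the outward unit normal. The Neumann--Poincar\'e operator of the chain is
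\begin{equation}\label{eq:NP}
K^*_\Gamma\varphi(x)=\sum_{k\ge0}\int_{\Gamma_k}\mathbf n(x)\cdot\nabla G(x-y)\,\varphi(y)\,d\sigma(y),\qquad x\in\Gamma .
\end{equation}

\paragraph{Functional setting.}
Throughout, $1<p<\infty$ and $-1<s<1$. We set $W^{0,p}=L^p$. For $s>0$ the norm of $W^{s,p}(\Gamma)$ is given by $\|\varphi\|^p=\|\varphi\|_{L^p(\Gamma)}^p+[\varphi]_\Gamma^p$, where
\[
[\varphi]_\Sigma^p=\int_\Sigma\int_\Sigma\frac{|\varphi(x)-\varphi(y)|^p}{|x-y|^{d-1+sp}}\,d\sigma(x)\,d\sigma(y).
\]
For $s<0$ the space is the dual of $W^{-s,p'}(\Gamma)$, where $1/p+1/p'=1$. Let $P_0$ subtract from a density its mean on each $\Gamma_j$; for $s<0$ it is defined by duality. The mean-zero space is $W^{s,p}_0(\Gamma)=P_0W^{s,p}(\Gamma)$ (see Remark~\ref{rem:dirac}), and $H^s_0=W^{s,2}_0$.

\paragraph{Main problem.}
The task is to describe the spectrum of $\K=P_0K^*_\Gamma P_0$ on $W^{s,p}_0(\Gamma)$ when
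\[
\alpha:=\frac{d-1}{p}-s\in(0,d).
\]

\subsection{Background and motivation}

On a smooth closed surface the Neumann--Poincar\'e operator is compact. Singular points of the boundary can create essential spectrum. Chandler-Wilde, Hagger, Perfekt and Virtanen \cite{CHPV} determined it in $L^2$ for Lipschitz boundaries that are locally invariant under a discrete group of dilations, using a Floquet--Bloch transform. In the energy space, Weyl sequences were used at corners by Bonnetier and Zhang \cite{BZ}, and at singular points of connected non-Lipschitz boundaries by Jung \cite{Jung}.

The problem above was posed and solved by Ruiz \cite{Ruiz}, in what is to our knowledge the only existing proof. That proof first writes $\K$ as a Toeplitz matrix with operator entries. It then quotes a Fredholm criterion for such matrices \cite{BS96}, its independence of $p$ \cite{Lindner}, the matrix index formula \cite{GK} and a factorisation theorem for operator functions \cite{GL}. For the energy space it develops a parallel theory of the single-layer operator. For finite chains it proves a Szeg\H o theorem from Schatten estimates for Hankel operators. Our purpose is to show that all three results can be reached directly once the matrix is written down.

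\subsection{Our approach and contributions}

The matrix in question is $A=(a_{j-k})_{j,k\ge0}$. Its entries act on the space $X=W_0^{s,p}(\Gamma_0)$ of densities with mean zero on $\Gamma_0$. The entries and the symbol are
\begin{equation}\label{eq:blocks}
a_m\psi(x)=r^{m\alpha}\int_{\Gamma_0}\mathbf n(x)\cdot\nabla G(r^mx-y)\,\psi(y)\,d\sigma(y),
\qquad
\kappa_\alpha(z)=\sum_{m\in\mathbb Z}a_mz^m ,
\end{equation}
where $z=e^{i\theta}$ runs over the unit circle $\T$.

\paragraph{Main result 1: essential spectrum and index.}
The essential spectrum of $\K$ is $\bigcup_{z\in\T}\sigma(\kappa_\alpha(z))$, and off this set the index is minus a winding number (Theorems~\ref{thm:ess} and~\ref{thm:index}). The rule for multiplying two shifts gives one inclusion, and truncated plane waves give the other. Neither argument depends on $p$.

\paragraph{Main result 2: the energy space.}
On $H^{-1/2}_0(\Gamma)$ the operator is similar to a self-adjoint one, and its isolated eigenvalues are counted by the partial indices of a Wiener--Hopf factorisation (Theorems~\ref{thm:real} and~\ref{thm:WH}). Lemma~\ref{lem:energy} takes the place of the eight lemmas of \cite{Ruiz} on the single-layer operator and symmetrisation. It uses no Plemelj identity and no second symbol, because the same plane waves carry the symmetry from $A$ to $\kappa_{d/2}$.

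\paragraph{Main result 3: large finite chains.}
The eigenvalues of the first $N$ components are asymptotically distributed like those of $\kappa_{d/2}(z)$, averaged over $\T$ (Theorem~\ref{thm:szego} and Corollary~\ref{cor:count}). We apply dominated convergence to an exact formula for the trace of a power. No Hankel estimates or weighted symbol classes occur.

\paragraph{Sources of the ideas.}
The three results are Ruiz's. So are the rescaling and the estimates behind Lemmas~\ref{lem:seq} and~\ref{lem:blocks}, the homotopy in Theorem~\ref{thm:index}, and the disjoint neighbourhoods in Lemma~\ref{lem:energy}; we reprove these steps in condensed form. The other devices are classical. Lemma~\ref{lem:shift} is standard for scalar symbols \cite{BS06}. The energy form goes back to Poincar\'e \cite{KPS}, and is used for periodic inclusions in \cite{BDT} and for singular boundaries in \cite{Jung}. Counting walks is Kac's method \cite{Kac}. Factorisation of compact perturbations of the identity goes back to Gohberg \cite{Gohberg}, and our proof adapts the usual removal of zeros by column operations \cite{CG}. Our contribution is the shorter route that these devices give when combined.

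\subsection{Outline of the paper}

Section~\ref{sec:prelim} states what we use about smooth boundaries. Sections~\ref{sec:seq} and~\ref{sec:toep} pass from $\K$ to $A$. Section~\ref{sec:spec} proves the first two main results and Section~\ref{sec:finite} the third, and Section~\ref{sec:concl} contains closing comments. The factorisation is constructed in Appendix~\ref{app:WH}, which depends only on Lemma~\ref{lem:shift}(i).

\subsection{Notation and conventions}

\begin{itemize}
\item \textbf{General.} The set $\ess(B)$ consists of the $\lambda$ for which $\lambda-B$ fails to be Fredholm. We write $\langle\cdot,\cdot\rangle$ for the sesquilinear $L^2$ pairing on a boundary and $\mathfrak S_q$ for the Schatten classes. Constants implied by $\lesssim$ depend only on $\Omega_0,r,s,p$.
\item \textbf{Sequences.} Elements of $\ell^p(X)$ are indexed by $j\ge0$, and $u_j=0$ for $j<0$. The projection $Q_N$ keeps the entries with $j<N$. The shifts are $(V_mu)_j=u_{j-m}$, $j\ge0$, for $m\in\mathbb Z$. Operators on $X$ act on sequences entrywise.
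\item \textbf{Symbols.} $\W$ is the Banach algebra of series $b(z)=\sum b_mz^m$ whose coefficients are operators on a given Banach space, with norm $\sum\|b_m\|<\infty$. The subalgebras $\W_+$ and $\W_-$ use only $m\ge0$ and $m\le0$ respectively. By Cauchy's estimates, every operator function holomorphic near $\T$ is in $\W$. The operator $T(b)=\sum V_mb_m$ has matrix $(b_{j-k})$ and norm at most $\|b\|_\W$ on $\ell^p$.
\end{itemize}

\section{Preliminaries: layer potentials on smooth domains}\label{sec:prelim}

Let $D=\bigcup_{j<N}\Omega_j$ and $\Sigma=\partial D=\Gamma^{(N)}$. Besides textbook functional analysis, the trace theorem and Poincar\'e's inequality, we use the following classical facts \cite{McLean,Taylor}.

\paragraph{Smoothing.}
The operator $K^*_\Sigma$ is pseudodifferential of order $-1$, so it is bounded from $W^{s,p}(\Sigma)$ to $W^{s+1,p}(\Sigma)$. The inclusion $W^{s+1,p}(\Sigma)\subset W^{s,p}(\Sigma)$ is compact. For $p=2$ its $n$th singular value is $O(n^{-1/(d-1)})$, so it belongs to $\mathfrak S_4$.

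\paragraph{Green's formulas.}
For $\varphi\in H^{-1/2}(\Sigma)$ the potential $S\varphi=G*(\varphi\,d\sigma)$ is in $H^1_{\rm loc}(\R^d)$ and is harmonic off $\Sigma$. Its exterior and interior normal derivatives are $(K^*_\Sigma\pm\frac12)\varphi$. Hence
\begin{equation}\label{eq:inside}
\int_D\nabla S\varphi\cdot\nabla\overline w=\bigl\langle(K^*_\Sigma-\tfrac12)\varphi,w\bigr\rangle,\qquad w\in H^1(D).
\end{equation}
Taking for $w$ the indicator of $\Omega_j$ shows that $K^*_\Sigma$ preserves the property of having mean zero on every $\Gamma_j$. By density this is true in each $W^{s,p}(\Sigma)$. If $\varphi$ has mean zero, then $S\varphi=O(|x|^{1-d})$ and $\nabla S\varphi=O(|x|^{-d})$ at infinity, and
\begin{equation}\label{eq:whole}
\int_{\R^d}\nabla S\varphi\cdot\nabla\overline w=-\langle\varphi,w\rangle
\end{equation}
whenever $w$ is another such potential or a compactly supported $H^1$ function.

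\section{Identification of $W^{s,p}_0(\Gamma)$ with a sequence space}\label{sec:seq}

Let $P$ subtract the mean on $\Gamma_0$. Define a map from densities to sequences, and one in the opposite direction, by
\[
(\M\varphi)_j=P\bigl(r^{j\alpha}\varphi(r^j\,\cdot)\bigr),\qquad
\E u=\sum_{j\ge0}r^{-j\alpha}u_j(r^{-j}\,\cdot),
\]
where the $j$th summand is extended by zero outside $\Gamma_j$. No restriction on $\alpha$ is needed in this section.

\begin{lemma}\label{lem:seq}
The maps $\M:W^{s,p}(\Gamma)\to\ell^p(X)$ and $\E:\ell^p(X)\to W^{s,p}(\Gamma)$ are bounded, with $\M\E=I$ and $\E\M=P_0$. Thus $\E$ is an isomorphism onto $W^{s,p}_0(\Gamma)$.
\end{lemma}

\begin{proof}
Let $s\ge0$. The two identities are then immediate. For any $\varphi$, the functions $u_j=r^{j\alpha}\varphi(r^j\,\cdot)$ on $\Gamma_0$ satisfy
\[
\|\varphi\|_{L^p(\Gamma_j)}=r^{js}\|u_j\|_{L^p},\qquad [\varphi]_{\Gamma_j}=[u_j]_{\Gamma_0}\quad(s>0).
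\]
This settles $s=0$. For $s>0$, Jensen's inequality gives $\|Pu_j\|_{L^p}\lesssim[u_j]_{\Gamma_0}$, so $\M$ is bounded. To bound $\E$ it remains to estimate the contribution of $\Gamma_j\times\Gamma_k$, $j<k$, to $[\varphi]^p_\Gamma$. By \eqref{eq:sep} it is at most a constant times
\[
r^{-j(d-1+sp)}\Bigl(|\Gamma_k|\,\|\varphi\|^p_{L^p(\Gamma_j)}+|\Gamma_j|\,\|\varphi\|^p_{L^p(\Gamma_k)}\Bigr)
\lesssim r^{(k-j)(d-1)}\|u_j\|^p_{L^p}+r^{(k-j)sp}\|u_k\|^p_{L^p}.
\]
The sum over $j<k$ is $\lesssim\sum_j\|u_j\|_{L^p}^p$.

Let $s<0$, and mark by a prime the objects attached to $(-s,p')$. Since $P$ is a bounded symmetric projection, $\ell^p(X)$ is the dual of $\ell^{p'}(X')$. Since $\alpha+\alpha'=d-1$, the weights cancel the Jacobian $r^{j(d-1)}$. Testing on finitely supported sequences therefore gives $\M=(\E')^*$ and $\E=(\M')^*$, and all the assertions follow by taking adjoints.
\end{proof}

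\begin{remark}\label{rem:dirac}
In \cite{Ruiz} the range of $P_0$ is identified with the set of all $\varphi$ having mean zero on each $\Gamma_j$. For $s<0$ the second set can be larger. Indeed, the means $c_j$ of $\psi\in W^{-s,p'}(\Gamma)$ on $\Gamma_j$ satisfy $|c_j-c_{j+1}|\lesssim r^{j(\alpha-d+1)}\|\psi\|$ by Jensen's inequality, so for $\alpha>d-1$ that set contains the point mass $\psi\mapsto\lim c_j$. The theorems below hold with either definition. The larger space only adds a direct summand inside $\ker P_0$, on which $\K$ vanishes, and $0$ lies in the essential spectrum in any case.
\end{remark}

\section{Block-Toeplitz structure}\label{sec:toep}

From now on $0<\alpha<d$.

\begin{lemma}[The blocks]\label{lem:blocks}
The operators $a_m$ are compact on $X$, and
\begin{equation}\label{eq:decay}
\|a_m\|_{X\to W^{s+1,p}(\Gamma_0)}\lesssim r^{|m|\min(\alpha,\,d-\alpha)} .
\end{equation}
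In particular $\kappa_\alpha$ is holomorphic near $\T$. The operator $\K$ is bounded, and $\K\E=\E A$ with $A=T(\kappa_\alpha)$. In the same way $\widetilde K^*_{\Gamma^{(N)}}$ corresponds to $A_N=Q_NA|_{\ran Q_N}$.
\end{lemma}

\begin{proof}
Since $\nabla G$ is homogeneous of degree $1-d$, the $k$th term of \eqref{eq:NP} for $\varphi=\E u$, evaluated at $r^jx\in\Gamma_j$, equals $r^{-j\alpha}(a_{j-k}u_k)(x)$. So each $a_m$ is a rescaled block of the operator of a finite chain. By Section~\ref{sec:prelim} it maps $X$ boundedly into $X\cap W^{s+1,p}(\Gamma_0)$, and it is compact on $X$.

It remains to prove \eqref{eq:decay} for large $|m|$. Because $X\subset(C^1)^*$ and $C^2\subset W^{s+1,p}$, it suffices to bound the kernel in $C^3(\Gamma_0\times\Gamma_0)$. For $m>0$ we have $|r^mx-y|\ge\delta$, so the kernel is $O(r^{m\alpha})$. For $m=-l<0$, homogeneity and the vanishing mean of $\psi$ let us replace the kernel by
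\[
r^{l(d-1-\alpha)}\,\mathbf n(x)\cdot\bigl(\nabla G(x-r^ly)-\nabla G(x)\bigr).
\]
As $|x|\ge\delta$, this is $O(r^{l(d-\alpha)})$ in $C^3$. This proves \eqref{eq:decay}, and the series \eqref{eq:NP} consequently converges on each $\Gamma_j$ to $\E Au$.
\end{proof}

For $z\in\T$, the truncated plane waves
\[
e_Nv=N^{-1/p}\bigl(v,z^{-1}v,\dots,z^{-(N-1)}v,0,0,\dots\bigr)
\]
define isometries $e_N:X\to\ell^p(X)$.

\begin{lemma}[Two properties of the shift]\label{lem:shift}
\leavevmode
\begin{enumerate}
\item[(i)] Let $b,c\in\W$. If $b\in\W_-$ or $c\in\W_+$, then $T(bc)=T(b)T(c)$. If $b^{-1}\in\W$ and $b_m$ is compact for all $m\ne0$, then $T(b)$ is Fredholm.
\item[(ii)] For each $z\in\T$ we have $\|Ae_N-e_N\kappa_\alpha(z)\|\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The difference $V_{m+n}-V_mV_n$ equals $Q_mV_{m+n}$ if $m>0>n$, and is zero otherwise. Hence
\[
T(bc)-T(b)T(c)=\sum_{m>0>n}Q_mV_{m+n}\,b_mc_n ,
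\]
with convergence in norm. The sum vanishes if $b\in\W_-$ or $c\in\W_+$. Each term is a matrix with finitely many non-zero entries, so it is compact if $b_m$ or $c_n$ is. Applied to $(b,b^{-1})$ and $(b^{-1},b)$, this shows that $T(b^{-1})$ inverts $T(b)$ modulo compact operators.

(ii) The sequences $V_me_Nv$ and $z^me_Nv$ differ in at most $2|m|$ entries, each time by a vector of norm $N^{-1/p}\|v\|$. So the norm in question is at most $N^{-1/p}\sum_m(2|m|)^{1/p}\|a_m\|$, and this sum is finite by \eqref{eq:decay}.
\end{proof}

\section{The spectrum of the infinite chain (main results 1 and 2)}\label{sec:spec}

By Lemma~\ref{lem:blocks} we may work with $A$ in place of $\K$.

\subsection{Main result 1: essential spectrum and index in $W^{s,p}_0(\Gamma)$}

\begin{theorem}[Essential spectrum]\label{thm:ess}
On $W^{s,p}_0(\Gamma)$, with $0<\alpha<d$,
\[
\ess(\K)=\bigcup_{z\in\T}\sigma\bigl(\kappa_\alpha(z)\bigr).
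\]
This set contains $0$.
\end{theorem}

\begin{proof}
If $\lambda-\kappa_\alpha$ is invertible on $\T$, its inverse is holomorphic near $\T$ and so belongs to $\W$. Then $\lambda-A$ is Fredholm by Lemma~\ref{lem:shift}(i).

Conversely, let $\lambda-A$ be Fredholm, so that $I=B(\lambda-A)+F$ with $B$ bounded and $F$ compact. The operator $AQ_1$ is compact and $Q_1$ is not, so $\lambda\ne0$. If $\lambda$ were in the spectrum of the compact operator $\kappa_\alpha(z)$, it would thus have a unit eigenvector $v$. By Lemma~\ref{lem:shift}(ii), $e_Nv-Fe_Nv\to0$, so a subsequence of $e_Nv$ would converge in norm. This is impossible for unit vectors whose entries tend to zero.
\end{proof}

\begin{theorem}[Fredholm index]\label{thm:index}
Let $\lambda\notin\ess(\K)$, and let $R$ be a finite-rank projection on $X$ such that
\begin{equation}\label{eq:close}
\max_\T\|\kappa_\alpha-R\kappa_\alpha R\|<\min_\T\|(\lambda-\kappa_\alpha)^{-1}\|^{-1}.
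\end{equation}
Let $\kappa^R_\alpha$ be the matrix function $R\kappa_\alpha|_{\ran R}$. Then
\[
\ind(\lambda-\K)=-\wind\det(\lambda-\kappa_\alpha^R)
=-\frac1{2\pi i}\int_{-\pi}^{\pi}\frac{d}{d\theta}\log\det\bigl(\lambda-\kappa^R_\alpha(e^{i\theta})\bigr)\,d\theta .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:close}, the symbols $\lambda-(1-t)\kappa_\alpha-tR\kappa_\alpha R$, $0\le t\le1$, are invertible on $\T$. As in the previous proof their Toeplitz operators are Fredholm, so they all have the same index. At $t=1$ the operator is the direct sum of $T(\lambda-\kappa^R_\alpha)$ and the invertible operator $\lambda I$ on $\ell^p(\ker R)$. Now apply the finite-dimensional case of Theorem~\ref{thm:fact}.
\end{proof}

If finite-rank projections $R_n$ and their adjoints tend strongly to the identity, then \eqref{eq:close} holds for all large $n$, since $\kappa_\alpha(\T)$ is a compact set of compact operators. Writing the determinant as a product over eigenvalues shows that the index is also minus the total winding number about $\lambda$ of the closed curves traced by the eigenvalues of $\kappa_\alpha^R$.

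\subsection{Main result 2: the energy space $H^{-1/2}_0(\Gamma)$}

Here and in Section~\ref{sec:finite} we take $s=-\frac12$ and $p=2$, so that $\alpha=d/2$. We write $\kappa=\kappa_{d/2}$.

\begin{lemma}[Symmetry]\label{lem:energy}
Each of the operators $A$, $A_N$ and $\kappa(z)$, $z\in\T$, is self-adjoint with norm at most $\frac12$ for some equivalent inner product on its space.
\end{lemma}

\begin{proof}
For finitely supported $u,v\in\ell^2(X)$ put $\Phi_u=S\E u$ and
\[
(u,v)_*=\int_{\R^d}\nabla\Phi_u\cdot\nabla\overline{\Phi_v}.
\]

\noindent\textbf{Step 1: equivalence of norms.}
For $w$ as in \eqref{eq:whole} let $w_j=r^{j(d/2-1)}w(r^j\,\cdot)$. This rescaling preserves Dirichlet integrals, and \eqref{eq:whole} becomes
\begin{equation}\label{eq:test}
-\int_{\R^d}\nabla\Phi_u\cdot\nabla\overline w=\sum_j\langle u_j,w_j\rangle .
\end{equation}
Since $u_j$ annihilates constants and $\Omega_0$ is connected, the trace and Poincar\'e inequalities give
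\[
|\langle u_j,w_j\rangle|\lesssim\|u_j\|\,\|\nabla w_j\|_{L^2(\Omega_0)}=\|u_j\|\,\|\nabla w\|_{L^2(\Omega_j)}.
\]
Taking $w=\Phi_u$ in \eqref{eq:test} yields $\|u\|_*^2\lesssim\|u\|\,\|u\|_*$.

For the reverse bound let $U$ be the $\delta/2$-neighbourhood of $\Omega_0$. Its dilates $r^jU$ are disjoint by \eqref{eq:sep}. Duality and the trace theorem provide $\xi_j\in H^1(\R^d)$, supported in $U$, with $\langle u_j,\xi_j\rangle=\|u_j\|^2$ and $\|\xi_j\|_{H^1}\lesssim\|u_j\|$. Taking $w=\sum_jr^{j(1-d/2)}\xi_j(r^{-j}\,\cdot)$ in \eqref{eq:test} yields $\|u\|^2\lesssim\|u\|_*\|u\|$. So $(\cdot,\cdot)_*$ extends to an equivalent inner product on $\ell^2(X)$.

\smallskip\noindent\textbf{Step 2: the chains.}
For $u,v\in\ran Q_N$, formulas \eqref{eq:whole} and \eqref{eq:inside} give
\[
(A_Nu,v)_*=-\bigl\langle K^*_{\Gamma^{(N)}}\E u,\Phi_v\bigr\rangle
=\frac12(u,v)_*-\sum_{j<N}\int_{\Omega_j}\nabla\Phi_u\cdot\nabla\overline{\Phi_v}.
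\]
This form is Hermitian, and for $u=v$ it lies between $\pm\frac12\|u\|_*^2$. That is the claim for $A_N$. Letting $N\to\infty$ with $u,v$ fixed, and then using density, gives the claim for $A$.

\smallskip\noindent\textbf{Step 3: the symbol.}
Fix $z\in\T$. The inner products $(e_Nv,e_Nv')_*$ on $X$ are equivalent to the given one, uniformly in $N$. As $X$ is separable, a subsequence converges for all $v,v'$ to an equivalent inner product $(v,v')_z$. Along this subsequence, Lemma~\ref{lem:shift}(ii) gives
\[
(\kappa(z)v,v')_z=\lim\,(Ae_Nv,e_Nv')_* .
\]
Thus $\kappa(z)$ inherits the symmetry and the bound of $A$.
\end{proof}

\begin{theorem}[Real spectrum]\label{thm:real}
On $H^{-1/2}_0(\Gamma)$ the operator $\K$ is similar to a self-adjoint operator, and its spectrum lies in $[-\frac12,\frac12]$. Outside $\ess(\K)=\bigcup_{z\in\T}\sigma(\kappa(z))$ the index is zero, and the spectrum consists of isolated eigenvalues of finite multiplicity, whose accumulation points all belong to $\ess(\K)$.
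\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:energy} with Theorem~\ref{thm:ess}. The assertions about the complement of the essential spectrum hold for every bounded self-adjoint operator.
\end{proof}

\begin{theorem}[Isolated eigenvalues]\label{thm:WH}
For $\lambda\notin\ess(\K)$ there is a factorisation
\begin{equation}\label{eq:WH}
I-\lambda^{-1}\kappa=b_-\Lambda b_+,\qquad \Lambda(z)=I+\sum_{i=1}^J(z^{\nu_i}-1)\Pi_i ,
\end{equation}
where $b_\pm$ is invertible in $\W_\pm$, the $\Pi_i$ are mutually orthogonal rank-one projections, and the partial indices $\nu_i$ are non-zero integers. Moreover
\[
\sum_i\nu_i=0,\qquad \dim\ker(\lambda-\K)=\sum_{\nu_i<0}|\nu_i| .
\]
So $\lambda$ is an eigenvalue exactly when the factorisation is non-canonical, that is, when $J\ge1$. The norms of an eigenfunction on the components $\Gamma_j$ are square summable.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ess}, $\lambda\neq0$ and $b=I-\lambda^{-1}\kappa$ is invertible on $\T$, hence in $\W$. Apply Theorem~\ref{thm:fact} to $b$, noting that $T(b)=\lambda^{-1}(\lambda-A)$ has index zero. The eigenfunctions have the form $\E u$ with $u\in\ell^2(X)$, which is the last assertion.
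\end{proof}

\section{Eigenvalues of large finite chains (main result 3)}\label{sec:finite}

Let $\lambda^{(N)}_j$ and $\mu_j(\theta)$ list, with multiplicity, the non-zero eigenvalues of the compact operators $\widetilde K^*_{\Gamma^{(N)}}$ and $\kappa(e^{i\theta})$. By Lemma~\ref{lem:energy} they lie in $[-\frac12,\frac12]$.

\begin{theorem}[Eigenvalue distribution]\label{thm:szego}
If $f:\R\to\R$ is continuous and vanishes near $0$, then
\begin{equation}\label{eq:szego}
\lim_{N\to\infty}\frac1N\sum_jf\bigl(\lambda_j^{(N)}\bigr)=\frac1{2\pi}\int_{-\pi}^{\pi}\sum_jf\bigl(\mu_j(\theta)\bigr)\,d\theta .
\end{equation}
More generally, this holds for $f(x)=x^4g(x)$ with $g$ continuous.
\end{theorem}

\begin{proof}
The inclusion $H^{1/2}(\Gamma_0)\subset H^{-1/2}(\Gamma_0)$ is in $\mathfrak S_4$, so $C:=\sum_m\|a_m\|_{\mathfrak S_4}$ is finite by \eqref{eq:decay}. Fix an integer $k\ge4$. By H\"older's inequality, the trace norms of the products $a_{m_1}\cdots a_{m_k}$, $\mathbf m\in\mathbb Z^k$, have sum at most $C^k$. Multiplying out,
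\begin{align*}
\frac1N\Tr A_N^k&=\sum_{m_1+\dots+m_k=0}\frac{c_N(\mathbf m)}N\,\Tr(a_{m_1}\cdots a_{m_k}),\\
\frac1{2\pi}\int_{-\pi}^{\pi}\Tr\kappa(e^{i\theta})^k\,d\theta&=\sum_{m_1+\dots+m_k=0}\Tr(a_{m_1}\cdots a_{m_k}).
\end{align*}
Here $c_N(\mathbf m)$ counts the starting points $j$ for which the closed walk $j,\ j-m_1,\ j-m_1-m_2,\dots$ stays in $\{0,\dots,N-1\}$. Since $N-2\sum|m_i|\le c_N(\mathbf m)\le N$, the first sum tends to the second by dominated convergence. By Lemma~\ref{lem:energy} the traces on the left are sums of $k$th powers of eigenvalues. This proves \eqref{eq:szego} when $g$ is a polynomial.

The case $k=4$ also shows that $N^{-1}\sum_j(\lambda_j^{(N)})^4\le C^4$ and $\sum_j\mu_j(\theta)^4\le C^4$. Changing $g$ by at most $\varepsilon$ on $[-\frac12,\frac12]$ therefore changes both the normalised sum and the integrand in \eqref{eq:szego} by at most $C^4\varepsilon$. By Weierstrass's theorem, the integrand is continuous and \eqref{eq:szego} holds for every continuous $g$.
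\end{proof}

\begin{corollary}[Counting function]\label{cor:count}
Let $[t_1,t_2]\subset\R\setminus\{0\}$, and suppose that for almost every $\theta$ neither endpoint is an eigenvalue of $\kappa(e^{i\theta})$. Then
\[
\lim_{N\to\infty}\frac1N\#\bigl\{j:\lambda_j^{(N)}\in[t_1,t_2]\bigr\}=\frac1{2\pi}\int_{-\pi}^{\pi}\#\bigl\{j:\mu_j(\theta)\in[t_1,t_2]\bigr\}\,d\theta .
\]
\end{corollary}

\begin{proof}
Enclose the indicator of $[t_1,t_2]$ between continuous functions $0\le f_n^-\le f_n^+\le1$ that vanish on a fixed interval $(-\eta,\eta)$ and converge to the indicator off the endpoints. At most $(C/\eta)^4$ of the $\mu_j(\theta)$ lie outside $(-\eta,\eta)$. By dominated convergence, the right-hand sides of \eqref{eq:szego} for $f_n^\pm$ both tend to the stated integral.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The geometry is used only in Lemmas~\ref{lem:seq}, \ref{lem:blocks} and~\ref{lem:energy}. Everything else applies to any Toeplitz matrix with the decay and symmetry established there. For Theorem~\ref{thm:szego}, the only decay needed is $\sum_m\|a_m\|_{\mathfrak S_q}<\infty$ for some finite $q$, since the exponent $4$ can be replaced by any even integer not less than $q$. In particular, the weights $1+|m|$ and the Hilbert--Schmidt hypothesis can be dropped from the abstract Szeg\H o theorem of \cite[Appendix~C]{Ruiz}.

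\appendix
\numberwithin{theorem}{section}

\section{Wiener--Hopf factorisation by minimising a degree}\label{app:WH}

In this appendix symbols act on a Hilbert space $Y$, possibly finite-dimensional. Let $\G$ be the group of invertible $b\in\W$ such that $b-I$ has compact coefficients, and let $\G_\pm=\{b\in\G:b,b^{-1}\in\W_\pm\}$. An element of $\W$ lies in $\W_-$ exactly when it has a continuous extension to $1\le|z|\le\infty$ that is holomorphic for $1<|z|\le\infty$.

Call $\Lambda$ \emph{diagonal} if it has the form in \eqref{eq:WH}. Equivalently, $Y$ is a finite orthogonal sum of subspaces $Y_k$, finite-dimensional for $k\ne0$, with $\Lambda(z)=z^k$ on $Y_k$. Put $\deg\Lambda=\sum_i\nu_i$. The operator $T(\Lambda)$ is the direct sum of an identity and the scalar shifts $V_{\nu_i}$. Its kernel thus has dimension $\sum_{\nu_i<0}|\nu_i|$, and its index is $-\deg\Lambda$.

\begin{theorem}\label{thm:fact}
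Every $b\in\G$ can be written $b=b_-\Lambda b_+$ with $b_\pm\in\G_\pm$ and $\Lambda$ diagonal. On $\ell^p(Y)$,
\[
\dim\ker T(b)=\sum_{\nu_i<0}|\nu_i|,\qquad \ind T(b)=-\deg\Lambda .
\]
If $\dim Y<\infty$, then $\deg\Lambda=\wind\det b$.
\end{theorem}

\begin{proof}
Call a pair $(g,\Lambda)$, with $g\in\G_+$ and $\Lambda$ diagonal, \emph{admissible} if $c:=bg\Lambda^{-1}$ lies in $\W_-$. Note that $c\in\G$. We show that an admissible pair of least degree gives the factorisation.

\smallskip\noindent\textbf{Step 1: admissible pairs exist.}
Choose $q\in\G$ such that $q-I$ is a Laurent polynomial with finite-rank coefficients, and so close to $b$ that $\varepsilon=I-q^{-1}b$ satisfies $\|\varepsilon\|_\W<\frac12$. Let $(\cdot)_{>0}$ keep the positive powers of $z$, and solve
\[
g=I+(\varepsilon g)_{>0}
\]
by iteration. Then $g-I$ has compact coefficients and norm less than $1$, so $g\in\G_+$. Also $(I-\varepsilon)g\in\W_-$. Hence $bg=q(I-\varepsilon)g$ contains no powers above some $z^n$, and its positive powers have finite-rank coefficients. Let $\Lambda=I$ on the common kernel of these coefficients, and $\Lambda=z^n$ on its finite-dimensional orthogonal complement. Then $(g,\Lambda)$ is admissible.

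\smallskip\noindent\textbf{Step 2: the degree is bounded below.}
For an admissible pair, Lemma~\ref{lem:shift}(i) shows that $T(b)$ and $T(c)$ are Fredholm, that $T(g)$ is invertible, and that
\[
T(b)T(g)=T(c)T(\Lambda),\qquad T(c)T(c^{-1})=I .
\]
Hence $\ind T(b)+\deg\Lambda=\ind T(c)\ge0$. Fix an admissible pair for which $\deg\Lambda$ is least.

\smallskip\noindent\textbf{Step 3: for this pair, $c\in\G_-$.}
Suppose that $c(z_0)v=0$ with $v\ne0$ and $1<|z_0|\le\infty$. Write $v=\sum_{k\le n}v_k$ with $v_k\in Y_k$ and $v_n\ne0$. Let $h(z)$ be the identity on $v_n^\perp$, and put
\[
h(z)v_n=\frac{1}{1-z/z_0}\sum_{k\le n}z^{n-k}v_k ,
\]
where $z/\infty=0$. The inverse of $h(z)$ is the identity on $v_n^\perp$ and sends $v_n$ to $(1-z/z_0)v_n-\sum_{k<n}z^{n-k}v_k$. So $h\in\G_+$. Obtain $\Lambda'$ from $\Lambda$ by moving the line $\mathbb Cv_n$ from $Y_n$ to $Y_{n-1}$, which lowers the degree by one. The function $c'=bgh(\Lambda')^{-1}=c\Lambda h(\Lambda')^{-1}\in\W$ agrees with $c$ on $v_n^\perp$, while
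\[
c'(z)v_n=\frac{z}{1-z/z_0}\,c(z)v .
\]
On the Riemann sphere the scalar factor has only a simple pole at $z_0$, and $c(z_0)v=0$ cancels it. So $c'\in\W_-$ and $(gh,\Lambda')$ is admissible, contradicting minimality.

Thus $c(z)$ is injective for $1\le|z|\le\infty$. It is a compact perturbation of the identity, so it is invertible there, and $c^{-1}\in\W_-$.

\smallskip\noindent\textbf{Step 4: conclusion.}
Take $b_-=c$ and $b_+=g^{-1}$. By Lemma~\ref{lem:shift}(i), $T(b)=T(b_-)T(\Lambda)T(b_+)$ with invertible outer factors. So $T(b)$ has the same kernel dimension and index as $T(\Lambda)$. If $\dim Y<\infty$, the functions $\det b_\pm$ extend without zeros to one side of $\T$. They therefore have winding number zero, and $\wind\det b=\deg\Lambda$.
\end{proof}

\begin{remark}
For $p=2$, the operator $T(b)$ is the compression of multiplication by $b$ to the Hardy space. Step~4 then applies also when the holomorphic factors and their inverses are merely continuous up to $\T$. The formulas of Theorem~\ref{thm:WH} therefore hold for every factorisation in the sense of \cite{Ruiz}.
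\end{remark}

\end{document}
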